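\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tint}{T_{\mathsf{int}}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{The Interactive Minority Game: Instructions for Manipulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Interactive Minority Game one player bets against $N$ standard agents of memory $M$. The difficulty is tuned through $\alpha=2^M/N$ and through the length of an introductory period. We prove that, for large $N$, neither protects the agents from a player who uses her market impact deliberately. She sees only prices and bets at most $\omega\le N/8$. If $\omega\ge N^{1/2+\epsilon}$ and the introduction is short, an explicit strategy earns at least $(1-o(1))\,\omega(N-2\omega)/M$ per turn for a superpolynomial number of turns, in every phase. If $\omega\ge N^{5/6+\epsilon}$, the same rate can be earned for ever, after an introduction of any length up to $\exp(N^\epsilon)$. This rate is within a factor $O(\log N)$ of the best possible. With random histories, by contrast, no player of any weight can expect more than $(1+1/\alpha)N$ per turn.
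\end{abstract}

\section{Introduction}

The Minority Game (MG) of Challet and Zhang~\cite{CZ97}, which grew out of Arthur's El Farol problem~\cite{A94}, is a standard model of a market of inductive traders. A transition at $\alpha_{\mathrm c}\approx0.3374$ separates its crowded and anticrowded phases~\cite{MCZ00}. Ruch, Wakeling and Zhang~\cite{RWZ02} added a human player who chooses the size of each bet, giving the Interactive Minority Game (IMG). They rate the critical market as the hardest, and consider an efficient market hopeless for a human once the agents have had time to adapt. They also ask how well a player can do in each phase, and whether players allow for their own impact. In the experiments that followed~\cite{LRWZ04}, humans usually beat the agents in crowded markets and usually trailed them in anticrowded ones.

The closest theory concerns agents with more strategies, longer memory or inside information~\cite{CMZ00,JHZH99}, or with unequal weights~\cite{CCMZ01}, and rests on replica calculations and simulations. Such agents exploit patterns that the market shows anyway. At fixed $\alpha$, their gain per unit weight is limited by the usual fluctuations, of order $\sqrt N$. Much of this theory replaces the real history by a random one, following Cavagna~\cite{C99}; the corrections for real histories are studied in~\cite{CM00,C05}.

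Here we show that a sufficiently large player can earn order $N/\log N$ per unit weight, whatever the phase. She does it by making the agents herd. The oscillation she creates is the antipersistence familiar from the crowded phase~\cite{SMR99}. The idea of profiting from a learner's delayed reaction is also known for two-player games with known payoffs~\cite{DSS19,ADD24}, and manipulation cycles have been found in another agent-based market~\cite{ZCW26}. What is new is a proof that herding can be started and sustained in the real-history MG, by a player who does not know the agents' strategies and whose bets can be far smaller than the price moves they cause.

We first describe the game and state the results. We then treat a young market, which the player joins early, and an old one, in which the agents have had time to adapt.

\section{The market and the player}

\subsection{Views of the market: price-chart and ledger}

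There is an even number $N$ of agents. We put $P=2^M$ and let $N\to\infty$ with $\alpha=P/N$ in any fixed compact subset of $(0,\infty)$, so that $M=\log_2N+O(1)$. Throughout, $N$ is large, $C$ denotes a constant, and `w.h.p.' means with probability tending to one.

The history $\mu(t)\in\{0,1\}^M$ records the last $M$ signs of the price change $A(t)$, with 1 for a rise and the newest letter on the right. It is initially uniformly random. Histories are the vertices of the de Bruijn graph, and each has two \emph{exits}, 0 and 1. We write $\one$ for the history $1^M$.

Agent $i$ has two strategy tables $a^\nu_{i,+}$ and $a^\nu_{i,-}$, whose entries are independent fair signs. Each table has a score, which starts at zero and changes by $-a^{\mu(t)}_{i,\pm}A(t)$ on each turn. The agent follows the table with the higher score, and table $+$ in a tie. If $B(t)$ is the agents' total action and $a_*(t)$ is the player's, then $A(t)=B(t)+a_*(t)$.

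For the first $\Tint$ turns $a_*=0$, and a fair coin supplies the letter if $A=0$. After that $a_*$ is an odd integer with $|a_*|\le\omega$, so $A$ is odd and never zero. The game of~\cite{RWZ02} has $\omega=7$. This is comparable to $\sqrt N$ for its standard markets, and we let $\omega$ grow with $N$.

A useful way to read the price-chart is to sort the price changes by history. We call the result the \emph{ledger}:
\begin{equation}
x^\nu(t)=\sum_{t'<t,\ \mu(t')=\nu}A(t').
\end{equation}
As in~\cite{CMZ00}, put $\xi_i^\nu=(a^\nu_{i,+}-a^\nu_{i,-})/2$ and $\Omega^\nu=\sum_i(a^\nu_{i,+}+a^\nu_{i,-})/2$. Agent $i$'s scores differ by $-2\,\xi_i\cdot x$. The agents' total action at history $\nu$ is therefore
\begin{equation}
B^\nu(x)=\Omega^\nu+\sum_i\xi_i^\nu\,\mathsf s(\xi_i\cdot x),
\qquad
\mathsf s(r)=\begin{cases}+1,&r\le0,\\-1,&r>0.\end{cases}
\end{equation}

The player cannot compute this, but she can compute its mean $b^\nu(x)$ over the tables. Let $\xi$ have independent entries $0,+1,-1$ with probabilities $\frac12,\frac14,\frac14$, and let $Y=\sum_{\nu'\ne\nu}\xi^{\nu'}x^{\nu'}$. Averaging over $\xi^\nu$ first gives
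\begin{equation}\label{eq:b}
b^\nu(x)=-\frac N2\,\sgn(x^\nu)\,\Pr\bigl(-|x^\nu|<Y\le|x^\nu|\bigr).
\end{equation}
In particular $b^\nu=0$ at a history that has not yet been visited.

\subsection{Bets and gains}

The player knows $N$, $M$ and $\omega$. She receives the linear payoff $-a_*A$, and $G(T)$ denotes its average over her first $T$ turns. No strategy can do better than $\omega N$, since $-a_*A\le|a_*||B|$. For $\omega\le N/8$ we shall reach
\begin{equation}
G_0=\frac{\omega(N-2\omega)}{M}\ \ge\ \frac{3\,\omega N}{4M}.
\end{equation}

\begin{theorem}\label{thm:young}
Fix $0<\epsilon<1/2$. Let $N^{1/2+\epsilon}\le\omega\le N/8$ and $\Tint\le N^{\epsilon/5}$. A player who sees only the prices, including those of the introduction, has an explicit strategy, taking polynomial time per turn, such that w.h.p.
\[
G(T)\ge(1-o(1))\,G_0\qquad\text{for all }\ M^3\le T\le\exp\bigl((\ln N)^{3/2}\bigr).
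\]
\end{theorem}

\begin{theorem}\label{thm:old}
Fix $0<\epsilon<1/6$ and let $N^{5/6+\epsilon}\le\omega\le N/8$. A player who sees only the current history and the subsequent prices has a strategy with the following property. W.h.p.\ the tables are such that, for every $\Tint\le\exp(N^\epsilon)$,
\[
\liminf_{T\to\infty}G(T)\ge(1-o(1))\,G_0 .
\]
\end{theorem}

Real histories are essential to both results.

\begin{proposition}\label{prop:fake}
Suppose instead that the history is drawn uniformly and independently on each turn. W.h.p.\ the tables are such that every player has expected gain at most $(1+1/\alpha)N$ on every turn. This holds for any weight, even if she knows the tables, the scores and the current history.
\end{proposition}

The mechanism can be read from Eq.~\ref{eq:b}. If $x^{\one}$ dominates the ledger, half of the agents act together at $\one$ and move the price by about $N/2$. This can reverse the sign of $x^{\one}$, so that next time they all act the other way. A player on the opposite side collects about $\omega N/2$ each time. We call this the \emph{pump}. Her task is to keep bringing the market back to $\one$, while keeping the other entries under control.

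\subsection{Nuts and bolts: two estimates}

The ledger depends on the tables, so we need bounds that hold for many ledgers at once. A vector is \emph{$k$-sparse} if it has at most $k$ nonzero entries.

\begin{lemma}\label{lem:unif}
Let $1\le k\le P$ and $\beta\ge C_0\sqrt{Nk\ln N}$, where $C_0$ is a large constant. W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] For every $s\in\{\pm1\}^N$, $\ \sum_\nu\bigl(\Omega^\nu+\sum_i\xi_i^\nu s_i\bigr)^2\le4N(N+P)$.
\item[(b)] For every $\nu$, $|\Omega^\nu|\le\beta/10$. For every $\nu$, every $\sigma\in\{0,\pm1\}$ and every open or closed half-space $H$ defined by at most $k$ coordinates, the number of agents with $\xi_i^\nu=\sigma$ and $\xi_i\in H$ is within $\beta/10$ of its mean.
\end{itemize}
Consequently $|B^\nu(x)-b^\nu(x)|\le\beta/2$ for all $\nu$ and all $k$-sparse $x$.
\end{lemma}

\begin{proof}
For fixed $s$, the $P$ quantities squared in (a) are independent sums $S$ of $N$ fair signs, and $\mathbb E\exp(S^2/4N)\le\sqrt2$. Markov's inequality and a union bound over $s$ give failure probability at most $2^N2^{P/2}e^{-N-P}\to0$.

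The bound on $\Omega^\nu$ is Hoeffding's inequality. For the counts, fix $\nu$, $\sigma$ and the $k$ coordinates. Half-spaces in $\mathbb R^k$ cut out at most $(N+1)^{k+1}$ subsets of $N$ points. The Vapnik--Chervonenkis inequality~\cite[Theorem 12.5]{DGL96} therefore bounds the failure probability by $8(N+1)^{k+1}\exp(-\beta^2/3200N)$. We sum this over at most $3P^{k+1}$ choices. Finally, $B^\nu(x)-\Omega^\nu$ is a signed sum of four such counts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fake}]
The agents' choice of tables is fixed before the history is drawn. By (a), the conditional mean of $B^2$ is at most $4N(1+1/\alpha)$. Any bet earns $-a_*(a_*+B)\le B^2/4$.
\end{proof}

Away from $\one$, the player will usually take exit 1, and will occasionally take exit 0 to undo what has accumulated. This is a rotor walk of the kind introduced in~\cite{PDDK96}.

\begin{lemma}\label{lem:count}
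Consider $T$ turns starting at $\one$. Suppose that, on the first $T-1$ of them, the exits from $\one$ alternate $1,0,1,\dots$, and that at every other history the number of 0-exits is at most $4/K$ times the number of visits. Then at least $2(1-4M/K)T/(M+2)$ turns are spent at $\one$. For each $L\ge1$, at most $(4M/K)^LT$ turns are spent at histories with more than $L$ zeros.
\end{lemma}

\begin{proof}
A zero stays in the history for $M$ turns. If $p$ turns are spent at $\one$, then $T-p\le M(p/2+4T/K)$, which is the first claim. Let $n_j$ count the turns at which the history has at least $j\ge1$ zeros. If a history has at least $j+1$ zeros, its newest zero was produced at a history containing all the others. Hence $n_{j+1}\le M(4/K)\,n_j$.
\end{proof}

\section{Mechanics of a young market}

In this section we prove Theorem~\ref{thm:young}. The pump alone controls only half of the agents. The other half would react violently to small entries on the way back to $\one$. The player therefore first installs some further large entries, which fix the choices of almost all these agents. The entries are too big for her to pay for, so she gets the agents to supply them.

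\subsection{Strategy parameters and their effects}

Put $\delta=\epsilon/5$ and
\[
k=\lceil2N^\delta\rceil,\qquad\beta=N^{1/2+\delta},\qquad K=N^\delta,\qquad L=\lceil M^{2/3}\rceil,\qquad g=2^{-n}N,
\]
where the integer $n$ is chosen so that $N^{1/2+4\delta}\le g<2N^{1/2+4\delta}$. Then $kK\beta=o(g)$ and $g=o(\omega)$, while $n\to\infty$ and $n\le M/2$. We assume the conclusions of Lemma~\ref{lem:unif}.

To \emph{aim} at a value $\hat A$ is to bet an odd integer nearest to $\hat A-b^\mu(x)$. The player can do this in polynomial time, since the law of $Y$ is a convolution. While the ledger is $k$-sparse, the resulting $A$ is within $\beta$ of $\hat A$. We use two special cases:
\begin{itemize}
\item to \emph{steer} the letter 1 or 0 is to aim at $+2\beta$ or $-2\beta$;
\item to \emph{set} the current entry to $r$ is to aim at $r-x^\mu$.
\end{itemize}

A few entries, called \emph{large}, will be set to prescribed values. The others will stay below $2K\beta$ in modulus. These small entries and the errors in the large ones then have total modulus at most $2kK\beta<g/4$.

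\begin{lemma}\label{lem:binary}
Suppose that, apart from errors of total modulus less than $g/4$, the entries of $x$ other than $x^\nu$ are $m$ numbers whose moduli can be ordered so that each exceeds the sum of the preceding ones by at least $g$. If $|x^\nu|<3g/4$, then $|b^\nu(x)|\le2^{-m-1}N$. If $g/4<x^\nu<3g/4$, then $b^\nu(x)=-2^{-m-1}N$.
\end{lemma}

\begin{proof}
With probability $2^{-m}$ the $m$ corresponding entries of $\xi$ all vanish, and $|Y|<g/4$. Otherwise $|Y|>3g/4$. Now use Eq.~\ref{eq:b}.
\end{proof}

Thus an entry of size $g/2$ provokes a response of known size, and each new large entry halves the next response.

\subsection{Setting up}

Write $\nu_j=1^{M-j}0^j$, and let $\kappa$ be the history when the player joins. She proceeds as follows.
\begin{enumerate}
\item Set $x^\kappa$ to $g$, which produces a 1. Then steer the letters $01^M$, arriving at $\one$.
\item Set $x^{\one}$ to $g/2$, which leaves the history at $\one$. Then set it to $-N/4$, arriving at $\nu_1$.
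\item Steer 0's as far as $\nu_{L+1}$, and set the entry there to $-2g$.
\item For $j=4,\dots,n-2$, the current history is $\nu_{L+j-2}$. Set its entry to $g/2$, steer through its other cyclic rotations back to it, and set its entry to $-2^{-j}N$.
\item Steer 1's until the history is $\one$.
\end{enumerate}

We first check that w.h.p.\ no history recurs before step 5, apart from the intended second visits in steps 2 and 4. Let $Z$ consist of the words with at most $L$ zeros and the rotations of all the $\nu_j$. Then $|Z|\le(M+1)^L+M^2=N^{o(1)}$.

At a new history in the introduction, the agents' choices depend only on table entries at earlier histories. So $B$ is a sum of $N$ fresh fair signs, and the new letter is a fair bit. Up to the first recurrence, we may therefore identify the initial history and the introduction with a uniformly random word $W$ of length $M+\Tint$.

Call the length-$M$ windows of $W10$ \emph{early}. Each begins with $M-2$ fair bits. Revealing letters from right to left shows that an early window equals a given later window of $W101^M$, or a given word of $Z$, with probability at most $4/P$. There are $O(N^{2\delta})$ such comparisons, so w.h.p.\ none gives equality. In particular $\kappa\notin Z$.

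The remaining windows of $W101^M$ end in runs of 1's of different lengths. All but $01^{M-1}$ and $\one$ contain $101$. So they are distinct, and none is $\nu_1$ or a rotation of $\nu_j$ with $j\ge2$. Finally, the rotation classes of the $\nu_j$ used in step 4 are disjoint and have $M$ elements each. This proves the claim. It also shows that all entries made in the introduction have modulus at most $\beta$.

Next we check the bets. At first visits $b^\mu=0$. At the second visit in step 2, Lemma~\ref{lem:binary} applies with $m=1$ and gives $b^\mu=-N/4$. At the second visit in stage $j$ of step 4, the large entries have moduli $g$, $2g$, $N/4$ and $2^{-l}N$ for $4\le l<j$. These are $g$ times distinct powers of two, so the lemma applies with $m=j-1$ and gives $b^\mu=-2^{-j}N$. In both cases the agents provide the desired value, and the player bets only about $g/2$.

After step 4 there are $n-2$ large entries, with moduli
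\begin{equation}\label{eq:large}
N/4\ \text{ (at }\one\text{)},\qquad N/16,\ N/32,\ \dots,\ 2g,\ g .
\end{equation}
Hence $|b^\nu|\le2g$ wherever the entry is small. Step 5 passes through distinct histories, all with small entries.

The whole set-up takes at most $M^2$ turns and uses bets of at most $3g$. It leaves every small entry at most $6\beta$ in modulus. Every large entry other than $x^{\one}$ belongs to a history with more than $L$ zeros.

\subsection{Running the pump}

Put $h=N/4-\omega/2+\beta$. From now on the player uses two rules:
\begin{itemize}
\item at $\one$, set the entry to $-h\sgn(x^{\one})$;
\item elsewhere, steer 1 if $x^\mu<K\beta$, and otherwise \emph{reset} the entry by setting it to 0.
\end{itemize}

Consider the play until it first reaches a history with more than $L$ zeros. Up to then the ledger has at most $\Tint+M^2+(M+1)^L\le k$ nonzero entries, and no large entry except $x^{\one}$ is touched.

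At $\one$ we have $|x^{\one}|\ge h-\beta\ge3N/16$. By Eq.~\ref{eq:large}, all other entries together have modulus less than $N/8$. So $b^{\one}=-\frac N2\sgn(x^{\one})$ exactly. The first bet at $\one$ is about $\omega/2$ and is profitable. Afterwards $|x^{\one}|$ is within $\beta$ of $h$, and $N/2-2h=\omega-2\beta$ gives
\begin{equation}\label{eq:gain}
\omega-4\beta\le\sgn(x^{\one})\,a_*\le\omega,
\qquad
-\sgn(x^{\one})\,A\ge N/2-\omega .
\end{equation}
The exits from $\one$ alternate, beginning with 1.

Elsewhere, Lemma~\ref{lem:binary} still gives $|b^\mu|\le2g$, so the bets are at most $3g$. A small entry starts at $6\beta$ or less, is at most $\beta$ after a reset, and grows by at most $3\beta$ per visit. It therefore stays below $2K\beta$, and each reset needs at least $K/4$ further visits.

Lemma~\ref{lem:count} now applies. Since $L\ln(K/4M)$ is of order $(\ln N)^{5/3}$, we have $(4M/K)^LT<1$ for $T\le\exp((\ln N)^{3/2})$. No history with more than $L$ zeros is reached within this horizon, so the estimates above hold throughout.

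For $T\ge M^3$, the same lemma gives at least $(2-o(1))T/M$ turns at $\one$. By Eq.~\ref{eq:gain}, each but the first earns at least $(\omega-4\beta)(N/2-\omega)$. Each other turn after the set-up loses at most $3g\cdot2K\beta=o(G_0)$. The set-up loses $O(M^2gN)=o(M^3G_0)$ in total. This proves Theorem~\ref{thm:young}.\qed

\medskip
The theorem also holds if agents break ties by tossing coins. Eq.~\ref{eq:b} is unchanged, and by Hoeffding's inequality the tosses w.h.p.\ add an error $o(\beta)$ on all turns up to the horizon.

\section{Mechanics of an old market}

We now prove Theorem~\ref{thm:old}. We make no assumption about the state that the agents reach by themselves. We use only that the ledger $x_0$ when the player joins satisfies
\[
\|x_0\|_1\le R_0:=N\lceil\exp(N^\epsilon)\rceil .
\]
She does not know $x_0$, but she always knows $x-x_0$.

\subsection{Parameter choices}

Let $w$ be an odd integer within 1 of $\omega/2$, and put
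\[
\ell=\lceil N^{1/3}\rceil,\qquad k=3M\ell^2,\qquad\beta=M^2N^{5/6},\qquad\eta=M^4N^{5/6},\qquad R=N^4R_0 .
\]
Then $\eta=o(\omega)$. We assume the conclusions of Lemma~\ref{lem:unif} for these $k$ and $\beta$.

Erd\H os~\cite{E45} showed that a sum of $m$ numbers of modulus at least $d/2$, taken with independent fair signs, lies in any open interval of length $d$ with probability at most $\binom{m}{\lfloor m/2\rfloor}2^{-m}\le m^{-1/2}$. Each entry of $\xi$ is the mean of two fair signs. So if $u$ has at least $\ell/2$ entries of modulus at least $d>0$, then
\begin{equation}\label{eq:LO}
\Pr(\xi\cdot u\in I)\le CN^{-1/6}\qquad\text{for every interval $I$ of length at most }8d .
\end{equation}

Call a ledger $x=u+v$ \emph{anchored at level $d$} if $u$ is $k$-sparse with at least $\ell-1$ entries of modulus at least $d$, and $\|v\|_2\le M^3N^{-1/6}d$.

\begin{lemma}\label{lem:anchor}
For such a ledger, $|B^\nu(x)-b^\nu(u)|\le\eta/2$ for every $\nu$. If also $|u^\nu|\le4d$, then $|B^\nu(x)|\le\eta$.
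\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:unif}(a) to $s$ and $-s$ gives $\|\sum_is_i\xi_i\|_2\le CN$. Hence $\sum_i|\xi_i\cdot v|\le CN\|v\|_2$, and at most $CM^3N^{5/6}$ agents have $|\xi_i\cdot v|>d$. By Eq.~\ref{eq:LO} and Lemma~\ref{lem:unif}(b), at most $CN^{5/6}+\beta$ agents have $|\xi_i\cdot u|\le d$. All other agents choose the same table at $x$ as at $u$. Since $|B^\nu(u)-b^\nu(u)|\le\beta/2$, the first claim follows. If $|u^\nu|\le4d$, Eqs.~\ref{eq:b} and~\ref{eq:LO} give $|b^\nu(u)|\le CN^{5/6}$.
\end{proof}

The player will build an anchor by running repeatedly around a long cycle. We obtain a supply of cycles by the classical method of cycle joining~\cite{G67}.

\begin{lemma}\label{lem:cycles}
The histories can be partitioned into directed cycles of the de Bruijn graph with lengths between $\ell$ and $3M\ell$.
\end{lemma}

\begin{proof}
The rotation classes form a partition into cycles of length at most $M$. Two words $0\rho$ and $1\rho$ have the same possible successors. If they lie on different cycles, exchanging their successors merges those cycles.

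In each class other than $\{\one\}$ choose a word $0\rho$, and declare the class of $1\rho$ to be its parent. This gives a tree in which each class has at most $M$ children. Different edges use disjoint pairs of words, so any connected part of the tree can be merged into one cycle.

Repeatedly cut off a minimal subtree, consisting of a class and its remaining descendants, that contains at least $\ell$ words. It contains at most $M+M\ell$ words. Attach the final remainder, which has fewer than $\ell$ words, to an adjacent piece.
\end{proof}

Fix such a partition. The unknown initial scores may obstruct some of its cycles, but the next lemma shows that they cannot obstruct many.

\begin{lemma}\label{lem:budget}
W.h.p.\ there do not exist distinct cycles $\Gamma_1,\dots,\Gamma_\ell$ of the partition, histories $\theta_j\in\Gamma_j$, integers $o_1,\dots,o_N\in[-R,R]$ and integer vectors $z_1,\dots,z_\ell$ such that, for every $j$:
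\begin{itemize}
\item $z_j$ is supported on $\Gamma_1\cup\dots\cup\Gamma_j$ and $\|z_j\|_\infty\le2NR$;
\item $|z_j^{\theta_j}|\le3\min_{\nu\in\Gamma_j}|z_j^\nu|$;
\item $\bigl|\sum_i\xi_i^{\theta_j}\,\mathsf s(o_i+\xi_i\cdot z_j)\bigr|\ge w/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix data satisfying the first two conditions, together with a sign for each of the $\ell$ sums. The signed total has $N\ell$ terms, each in $[-1,1]$. Reveal the entries of the $\xi_i$ cycle by cycle, and within each cycle agent by agent.

If $z_j^{\theta_j}=0$, the term $(i,j)$ has conditional mean zero. Otherwise, average over $\xi_i^{\theta_j}$ first. The conditional mean is then bounded in modulus by the probability that the rest of $o_i+\xi_i\cdot z_j$ lies in $[-|z_j^{\theta_j}|,|z_j^{\theta_j}|]$. This is at most $CN^{-1/6}$, by Eq.~\ref{eq:LO} applied to the other entries on $\Gamma_j$.

The conditional means thus total at most $C\ell N^{5/6}=o(\ell w)$. By Azuma's inequality, the signed total reaches $\ell w/3$ with probability at most
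\[
\exp(-\ell w^2/CN)\le\exp(-N^{1+2\epsilon}/C').
\]
The number of choices of data and signs is $\exp(O((N+\ell k)\ln R))=\exp(O(MN^{1+\epsilon}))$, so a union bound completes the proof.
\end{proof}

We assume this conclusion too. The rest of the argument is deterministic.

\subsection{Capturing the market}

\begin{lemma}\label{lem:capture}
From any ledger $x_1$ with $\|x_1\|_1\le R$, a player who sees only prices can reach, in finite time, a ledger $u+v$ of the following form. The vector $u$ is known to her and is supported on one cycle $\Gamma$ of the partition. All its entries there have modulus between $d_1$ and $4d_1$, where $d_1\ge N^3R$. The remainder satisfies $\|v\|_1\le N^2R$.
\end{lemma}

\begin{proof}
Write $z=x-x_1$, which she knows, and $o_i=\xi_i\cdot x_1$, so that $|o_i|\le R$. At the start, and whenever the history enters a cycle not entered before, she begins an \emph{attempt}. During an attempt she bets $\pm w$, with the sign of the exit that stays on the cycle. The attempt \emph{fails}, and ends, on the first turn with $|B|>w/2$. Between attempts she bets $-w$ if $z^\mu>0$ and $+w$ otherwise. Until the $\ell$-th attempt ends, $z$ is $k$-sparse.

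\emph{An attempt can only fail early.} After $m$ complete laps, the entries of $z$ on the cycle have moduli between $mw/2$ and $3(m+1)w/2$. The entry at the current history has modulus at most $3mw/2$. Once $m\ge R$, the ledger $z+x_1$ is anchored at level $mw/2$. Lemma~\ref{lem:anchor} then gives $|B|\le\eta<w/2$, and the attempt can continue for ever. A failed attempt therefore leaves entries of $z$ of modulus at most $2NR$.

\emph{Between attempts, $z$ stays bounded.} Suppose that $z^\mu>R$, and write $Y_i=\xi_i\cdot z-\xi_i^\mu z^\mu$. Since $|o_i|\le R$, agent $i$ can contribute $+1$ to $B-\Omega^\mu$ only in two cases: $\xi_i^\mu=1$ and $Y_i<0$, or $\xi_i^\mu=-1$ and $Y_i>0$. By symmetry and Lemma~\ref{lem:unif}(b), there are at most $N/4+\beta/5$ such agents. At least $N/2-\beta/5$ agents have $\xi_i^\mu\ne0$. Hence $B\le\beta<w$, and $A<0$. In the same way $A>0$ if $z^\mu<-R$. Since $|A|\le2N$, the bound $\|z\|_\infty\le2NR$ is preserved.

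\emph{Each of the first $\ell-1$ failures is followed by a new attempt.} Otherwise the play would stay for ever in a set of at most $k<P$ histories. But $z$ is bounded and $|A|\ge1$, so a history visited infinitely often is left infinitely often by both exits. The de Bruijn graph is strongly connected, so all $P$ histories would be visited.

Suppose that $\ell$ attempts failed. Let $\theta_j$ be the history at the $j$-th failure, and $z_j$ the value of $z$ just before it. Since $|\Omega^{\theta_j}|<w/6$, these data would contradict Lemma~\ref{lem:budget}.

So some attempt never fails. She stops it after $m=N^3R$ laps, and we take $u$ to be the restriction of $z$ to its cycle, with $d_1=mw/2$. The remainder has $\|v\|_1\le R+2NRk\le N^2R$.
\end{proof}

\subsection{Clearing the ledger and running the pump}

Suppose that $|B^\nu|\le\eta$ for every $\nu$ at all ledgers within sup-distance $\omega$ of some line segment. Then the player can \emph{track} the segment. She repeats an Euler circuit of the de Bruijn graph, which leaves each history once by each exit. She moves a target along the segment by at most 1 per coordinate per circuit.

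At her two visits to a history she bets $+p$ and $-q$, where $p,q\in[\omega/4,\omega/2]$ are odd and $p-q$ is within 1 of the desired change. These bets force the correct exits. The error is at most $2\eta+1$ after each circuit, and less than $\omega$ in between.

If she can predict $B$, she can track more accurately. She chooses the two values $A=+p$ and $A=-q$ directly, taking the smallest suitable odd $p,q\ge1$. After one circuit with the target held still, the error is at most 1 after each circuit and at most 5 in between.

Her strategy has two stages.

\medskip\noindent\emph{Stage 1.} She applies Lemma~\ref{lem:capture}. Let $\chi$ be the vector of signs of $u$ on $\Gamma\setminus\{\one\}$, with zeros elsewhere, and put $D_0=N^2R_0$. She tracks the segment from $u+v$ to $x_0+D_0\chi$. This needs only her knowledge of $x-x_0$.

At parameter $\tau\in[0,1]$, put $d=(1-\tau)d_1+\tau D_0$. The sparse part $(1-\tau)u+\tau D_0\chi$ has entries of modulus at most $4d$, and at least $d$ on $\Gamma\setminus\{\one\}$. The remainder, including tracking errors, has Euclidean norm at most
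\[
(1-\tau)N^2R+\tau R_0+\omega\sqrt P\le2d/N .
\]
Lemma~\ref{lem:anchor} therefore justifies the tracking.

\medskip\noindent\emph{Stage 2.} A \emph{model} consists of tables satisfying the conclusions of Lemma~\ref{lem:unif} and an integer vector $\hat x_0$ with $\|\hat x_0\|_1\le R_0$. There are finitely many models, and the truth is one of them. In the manner of identification by enumeration~\cite{Gold67}, she takes the first model not yet discarded and acts as if it were true. If an observed $B$ differs from its prediction, she discards it and returns to Stage~1. We now describe the play within the model.

She tracks accurately from $\hat x_0+D_0\chi$ to $D\chi$, where $D=\lceil N^{2/3}\rceil$. In the first circuit the ledger is anchored at level $D_0$. Afterwards it is anchored at level $(1-\tau)D_0+\tau D$, because the remainder has norm at most $(1-\tau)R_0+5\sqrt P$. So $|B|\le\eta$ throughout.

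She then starts the pump. Let $K$ be an odd integer within 1 of $M^2$, and let $\Lambda$ be the least odd integer not below $N/2-\omega+\eta$. Her rules are:
\begin{itemize}
\item at $\one$, make $A=w$ on the first visit, and then $-\Lambda,+\Lambda,-\Lambda,\dots$;
\item elsewhere, make $A=+1$ if $x^\mu-D\chi^\mu<K$, and $A=-K$ otherwise.
\end{itemize}

Away from $\one$, the entries of $x-D\chi$ stay in $[-1,K]$. Since $K\sqrt P\le M^3N^{-1/6}D$, the ledger is anchored at level $D$, with sparse part $D\chi$ together with the entry $x^{\one}$. Hence $|B|\le\eta$ away from $\one$, and also on the first visit to $\one$. These bets are therefore allowed.

On later visits to $\one$, the entry $x^{\one}$ alternates in sign, beginning with $+$, and has modulus at least $\omega/4$. Hoeffding's inequality gives
\[
\Pr\bigl(|D\,\xi\cdot\chi|\ge\omega/4\bigr)\le2\exp\Bigl(-\frac{\omega^2}{96M\ell D^2}\Bigr)=o(1/N).
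\]
By Eq.~\ref{eq:b} and Lemma~\ref{lem:anchor}, $B$ is within $\eta$ of $-\frac N2\sgn(x^{\one})$. The required bet is thus opposite in sign to $A$, with modulus between $\omega-2\eta-2$ and $\omega$. It earns at least $(\omega-2\eta-2)(N/2-\omega)$.

The history reaches $\one$ within $M$ turns, and Lemma~\ref{lem:count} applies from then on. In the long run a fraction at least $(2-o(1))/M$ of the turns are at $\one$. Each other turn loses at most $K(\eta+K)=o(G_0)$. The long-run gain within the model is therefore at least $(1-o(1))G_0$.

\medskip
It remains to check the restarts. Throughout Stage~2 the model's ledger has $\ell_1$-norm at most $kD_0+R_0+P\omega+N$. Up to and including the turn on which the model fails, the true ledger exceeds this bound by at most $2R_0+2N$. Its norm is thus less than $R$, and Lemma~\ref{lem:capture} applies again with the same parameters.

The true model is never discarded, so there are only finitely many restarts. After the last one, the real prices agree with the model's for ever. This proves Theorem~\ref{thm:old}.\qed

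\section{What remains to be found in the IMG?}

For a large enough player in a large market, the guaranteed gain depends on $\alpha$ only through $M\sim\log_2N$, and a long introduction does not reduce it. Good human players were observed to calm the easier markets~\cite{LRWZ04}. Our strategies do the opposite: a fraction at least $(2-o(1))/M$ of turns have $|A|\ge3N/8$, so the volatility is at least $N^2/4M$.

These results are asymptotic. They do not settle the games on the original website, where $\omega=7$. Our player also keeps notes, and so remembers more than the 50 prices on the screen. Several questions remain open:
\begin{itemize}
\item Is the factor $1/\log N$ necessary? Our upper bound for real histories is only $\omega N$.
\item Can a player of weight much smaller than $\sqrt N$ gain control of the history?
\item Can the exponent $5/6$ in Theorem~\ref{thm:old} be lowered to $1/2$?
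\item Can an old market be captured and learned in polynomial time? The procedure above is finite but extremely slow.
\end{itemize}

Market impact is usually counted as a cost in the MG. When the agents read the real history, it can also be used to choose what they see next, and this is worth a factor of at least $\sqrt N$ more than any strategy can earn against random histories.

\begin{thebibliography}{99}
\bibitem{CZ97} D. Challet and Y.-C. Zhang, Physica A \textbf{246}, 407 (1997).
\bibitem{A94} W. B. Arthur, Am. Econ. Rev. \textbf{84}, 406 (1994).
\bibitem{MCZ00} M. Marsili, D. Challet and R. Zecchina, Physica A \textbf{280}, 522 (2000).
\bibitem{RWZ02} P. Ruch, J. Wakeling and Y.-C. Zhang, The Interactive Minority Game: Instructions for Experts, cond-mat/0208310 (2002).
\bibitem{LRWZ04} P. Laureti, P. Ruch, J. Wakeling and Y.-C. Zhang, The Interactive Minority Game: a Web-based investigation of human market interactions, nlin/0309033 (2003).
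\bibitem{CMZ00} D. Challet, M. Marsili and Y.-C. Zhang, Physica A \textbf{276}, 284 (2000).
\bibitem{JHZH99} N. F. Johnson, P. M. Hui, D. Zheng and M. Hart, Enhanced winnings in a mixed-ability population playing a minority game, cond-mat/9903164 (1999).
\bibitem{CCMZ01} D. Challet, A. Chessa, M. Marsili and Y.-C. Zhang, From Minority Games to real markets, cond-mat/0011042 (2000).
\bibitem{C99} A. Cavagna, Phys. Rev. E \textbf{59}, R3783 (1999).
\bibitem{CM00} D. Challet and M. Marsili, Relevance of memory in Minority Games, cond-mat/0004196 (2000).
\bibitem{C05} A. C. C. Coolen, Generating functional analysis of Minority Games with real market histories, cond-mat/0410335 (2004).
\bibitem{SMR99} R. Savit, R. Manuca and R. Riolo, Phys. Rev. Lett. \textbf{82}, 2203 (1999).
\bibitem{DSS19} Y. Deng, J. Schneider and B. Sivan, Strategizing against no-regret learners, arXiv:1909.13861 (2019).
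\bibitem{ADD24} A. Assos, Y. Dagan and C. Daskalakis, Maximizing utility in multi-agent environments by anticipating the behavior of other learners, arXiv:2407.04889 (2024).
\bibitem{ZCW26} Y. Zhou, J. Chen and R. Wei, Square-root price impact is necessary for endogenous manipulation cycles in learning-agent markets, arXiv:2607.05141 (2026).
\bibitem{DGL96} L. Devroye, L. Gy\"orfi and G. Lugosi, \emph{A Probabilistic Theory of Pattern Recognition} (Springer, 1996).
\bibitem{PDDK96} V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, Phys. Rev. Lett. \textbf{77}, 5079 (1996).
\bibitem{E45} P. Erd\H os, Bull. Amer. Math. Soc. \textbf{51}, 898 (1945).
\bibitem{G67} S. W. Golomb, \emph{Shift Register Sequences} (Holden-Day, 1967).
\bibitem{Gold67} E. M. Gold, Information and Control \textbf{10}, 447 (1967).
\end{thebibliography}

\end{document}
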